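# Optimal Detection Time of Noise Spectroscopy for Generic Quantum Environments at Finite Probe Coherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to logarithmic factors, the total time needed to measure the noise correlation function of a generic quantum dephasing environment at $N$ sampling times. If the probe and its ancillas stay coherent for $K\le N$ sampling periods, the optimal time for accuracy $\epsilon$ is $\tilde\Theta(N^2/K\epsilon^2)$ periods. The protocol that attains it uses two short coherent windows linked by a classical message. It measures $K$ lags at once, however long these lags are, and needs neither a Gaussian approximation nor a weak-measurement limit. The matching lower bound holds for all adaptive protocols. It shows that the $O(N)$ time proposed for repetitive weak measurements is unattainable at fixed accuracy for general environments, and that linear time requires $K=\Omega(N)$.

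---

*Introduction*—The dephasing of a qubit is governed by the temporal correlations of its environment. Dynamical-decoupling (DD) spectroscopy infers them from decoherence under pulse sequences [1,2]. It usually assumes Gaussian noise, and it resolves only lags within the probe coherence time. Correlation spectroscopy reaches longer lags by comparing two separate readouts [3,4]. Since each run gives one lag, $N$ lags take a time of order $N^2$.

Sequential weak measurements [5,6] offer an apparent shortcut. Jin, Ye and Ma [7] showed perturbatively that a train of Ramsey interferometry measurements (RIMs) samples the correlation function up to a damping envelope, and concluded that time $O(N)$ suffices. This counts the length of one record. The number of records needed to control both backaction and shot noise also depends on $N$. A rigorous $O(N\log N)$ time was obtained by Shen *et al.* [8] with a quantum clock register (see also [9]), but their clock must stay coherent across the longest lag. Other recent bounds concern classical signals [10,11] or high-order correlators [12]. Which coherent resources extend the reach of noise spectroscopy is posed as an open problem in [13].

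In this paper, we find the optimal detection time for every probe coherence time. We construct a protocol that is faster than correlation spectroscopy by a factor $K$, up to logarithms, for every bounded stationary environment. To our knowledge, it is the first with such a guarantee for lags beyond the coherence time. We then prove that no protocol does better. Complete proofs are in the Supplementary Material (SM).

*Preliminaries*—As in [7], the Hamiltonian is
$$H=\sigma^z\otimes A+\mathbb I\otimes B. \tag{1}$$
We assume only that $\|A\|\le1$ and that the environment state is stationary, $[\rho,B]=0$. Time is counted in cycles of length $\tau$. With $A_n=e^{iBn\tau}Ae^{-iBn\tau}$, the symmetrized noise correlation function is
$$\mathcal C(m\tau)=\mathrm{Re}\,G(m),\qquad G(m)=\mathrm{Tr}(\rho A_mA_0). \tag{2}$$

We take the coupling to be switchable and neglect the evolution under $B$ during a coupling pulse. A pulse in cycle $n$ is then $e^{-i\phi\sigma^zA_n}$ with $\phi$ real. Pulses may be interleaved with arbitrary gates on the probe and on any number of ancillas.

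A *run* starts with the environment in $\rho$, and this preparation is free. A protocol has *coherence time* $K$ if each run consists of successive windows of at most $K$ cycles, with the probe and all ancillas measured and reset at the end of each window. Every choice may depend on earlier outcomes. The detection time $T$ is the total number of cycles in all runs. Repetitive RIMs and correlation spectroscopy both have $K=1$. The symbols $\tilde O$ and $\tilde\Theta$ hide logarithmic factors.

*Measuring $K$ lags with two coherent windows*—Let the windows start at cycles $0$ and $m_0\ge K$, and define
$$W(\omega)=\sum_{t=0}^{K-1}e^{-i\omega t}A_t,\qquad F(\omega)=\sum_{n=0}^{K-1}e^{i\omega n}A_{m_0+n}.$$
Averaging over a uniformly random frequency gives
$$\mathbb E_\omega\big[e^{-i\omega d}\,\mathrm{Tr}\,\rho F(\omega)W(\omega)\big]=(K-|d|)\,G(m_0+d). \tag{3}$$
One random frequency therefore carries information about all lags with $|d|\le K/2$.

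The obstacle is that $F(\omega)$ has typical size $\sqrt K$ but norm up to $K$. A filter coupled weakly enough to respond linearly to all of $F$ is too noisy. A more strongly coupled filter saturates and disturbs the environment. Three steps remove this obstacle.

First, we use filters at geometrically decreasing couplings $f_j\propto2^{-j}$ and write $F$ as a telescoping sum of their outputs. Each difference of consecutive outputs is exactly an interference term between two branches, and in both branches the filter has left its initial level (Lemma 1).

Second, weaker filters are excited more rarely, so at level $j$ we run about $4^j$ of them together at independent random frequencies. The two branches rotate in opposite senses. This makes the backaction of the filters on one another cancel exactly on average (Lemma 2).

Third, the early window excites the environment at just these frequencies and passes them on as a classical message. The number of filters then compensates for their weaker coupling, and every level has an estimator of size $O(\log 2K)$. This yields the following result (Secs. S1–S3 of SM).

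**Theorem 1.** *Let $1\le K\le N$ and $0<\epsilon,\delta<1/2$. There is a protocol with coherence time $K$ that, for every environment, estimates all of $\mathcal C(\tau),\dots,\mathcal C(N\tau)$ within $\epsilon$ with probability at least $1-\delta$, in time*
$$T=O\!\left(\frac{N^2}{K\epsilon^2}\,\log^2(2K)\,\log^2\frac{2K}{\epsilon}\,\log\frac N\delta\right). \tag{4}$$

The protocol uses one probe qubit, two pulses per active cycle, and no knowledge of $A$ or $B$ beyond $\|A\|\le1$. It also returns $\mathrm{Im}\,G$, which gives the linear response of the environment. It assumes ideal gates and uses $O(K^2\epsilon^{-1}\log2K)$ ancilla qubits, a number we have not optimized.

*Example I: Single spin*—We first illustrate the cost of backaction in a case that meets all the conditions of [7]. Take $A=\sigma^x$, $B=\pi\sigma^z/4\tau$ and $\rho=\mathbb I/2$. A RIM of angle $\theta$ has outcomes $r=\pm1$ and Kraus operators $(\cos\theta\pm A_n\sin\theta)/\sqrt2$. Consecutive operators $A_n$ anticommute, so for even $m$
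$$\langle r_1r_{m+1}\rangle=\sin^2(2\theta)\,(\cos2\theta)^{m/2}\,\mathcal C(m\tau).$$
Keeping the damping below $\epsilon$ at $m\approx N$ forces $\theta^2=O(\epsilon/N)$ for a weak RIM. Averaging $r_1r_{m+1}$ then takes $\Omega(N^2/\epsilon^4)$ records, or $\Omega(N^3/\epsilon^4)$ cycles. Better estimators exist for this spin. The next example limits all of them.

*Example II: Fragile echo*—Consider an environment whose noise repeats weakly after an unknown delay. The environment also tests at random times whether it has been probed, as in quantum key distribution [14], and drops the echo if a test fails. Any measurement that reveals the noise can fail a test, with probability at least proportional to the information gained. Each wait of order $N$ cycles therefore examines only $O(1)$ of the roughly $N/K$ candidate delays. Section S4 of SM turns this picture into a proof.

**Theorem 2.** *Let $N\ge6$, $K\ge1$ and $\epsilon\le1/130$. Suppose a protocol with coherence time $K$ estimates all of $\mathcal C(\tau),\dots,\mathcal C(N\tau)$ within $\epsilon$, with probability at least $2/3$, for every finite-dimensional environment. Then*
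$$T=\Omega\big((N+N^2/K)/\epsilon^2\big). \tag{5}$$
*If unbounded $B$ is allowed, the bound also holds for pulses of finite duration and arbitrary continuous-time control.*

A single echo at an unknown lag was used in [8] to bound the number of copies of a fixed clock state. The fragility added here is what limits arbitrary protocols and produces the factor $N/K$.

*Comparison with weak-measurement, correlation and clock spectroscopy*—For $K\le N$, the two theorems give the optimal detection time
$$T_{\rm opt}=\tilde\Theta\big(N^2/K\epsilon^2\big). \tag{6}$$
In physical units, the product of detection time and coherence time is $(N\tau)^2/\epsilon^2$, up to logarithms.

**Table I.** Worst-case detection time for $N$ lags at fixed accuracy.

| Strategy | Coherence time | Detection time |
|---|---|---|
| Correlation spectroscopy [3,4] | $1$ | $\tilde O(N^2)$ |
| Repetitive weak measurements [7] | $1$ | $\Omega(N^2)$, by Theorem 2 |
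| Clock register [8] | order $N$ | $O(N\log N)$ |
| Two coherent windows | any $K\le N$ | $\tilde\Theta(N^2/K)$, optimal |

At $K=1$, correlation spectroscopy already has the optimal dependence on $N$. At $K\sim N$, Eq. (6) recovers the scaling of [8] up to logarithms. Between these limits, a longer coherence time shortens the measurement in proportion, even when it remains far below the lags being measured.

Theorem 2 is a worst-case statement, and weak measurements can still be faster for environments that are insensitive to backaction. Our finite-dimensional hard instances have $\|B\|\le\pi/\tau$. This is twice the norm allowed by the anti-aliasing condition in [7], and we do not prove Eq. (5) under that stricter condition.

*Conclusions and outlooks*—We have found the optimal tradeoff between detection time and probe coherence in the spectroscopy of generic quantum dephasing noise. Coherence over $K$ cycles buys a factor $K$ at all lags, and no adaptive strategy buys more. It remains to remove the logarithmic factors, to reduce the number of ancillas, and to include gate errors and finite pulse lengths in the upper bound.

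---

## Supplementary Material

### S1. Details in the probe operations

For a pulse angle $\phi$, put $V=e^{-i\phi\sigma^zA_n/2}$ and
$$X=V^\dagger\sigma^yV=\sigma^y\cos\phi A_n+\sigma^x\sin\phi A_n .$$
This operator is Hermitian and $X^2=1$. Any ancilla gate controlled by the eigenvalue of $X$ is implemented by $V$, a gate controlled by $\sigma^y$, and $V^\dagger$. For a probe prepared in $|+\rangle$, we have $\langle+|X|+\rangle=\sin\phi A_n$.

In each window we draw one angle, $\phi=(-1)^r(2r+1)\pi/2$, with probability $8/[\pi^2(2r+1)^2]$ for $r=0,1,\dots$. The Fourier series of the triangle wave gives $\mathbb E\sin\phi x=x$ for $|x|\le1$. This is the triangle shift rule of [15].

Write $Y_t$ for these operators in the early window and $X_n$ for those in the late window, with $0\le t,n<K$. Resetting the probe is equivalent to using a fresh one. We therefore include two probes in the state $|+\rangle$ in $\rho$. Averaging over the two independent angles gives
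$$\mathbb E\,\mathrm{Tr}(\rho X_nY_t)=G(m_0+n-t). \tag{S1}$$

From now on $F(\omega)=\sum_ne^{i\omega n}X_n$ and $W(\omega)=\sum_te^{-i\omega t}Y_t$. We take $K$ to be a power of two and set $\ell=1+\log_2K$. Random frequencies are uniform on $\{\pi r/K:0\le r<2K\}$, so $\mathbb E\,e^{i\omega p}=0$ for integers $0<|p|<2K$. By Eq. (S1), Eq. (3) holds for $|d|\le K/2$ after averaging over the angles. No commutation relation among the $X_n$ is assumed.

### S2. Details in the filter

A filter has an initial level $|o\rangle$ and two levels $|\beta_I\rangle,|\gamma_I\rangle$ for each dyadic interval $I\subseteq\{0,\dots,K-1\}$. Each cycle lies in $\ell$ such intervals. Put
$$s^2=\frac1{2\ell},\qquad c=\sqrt{1-s^2},\qquad \kappa=c^{\ell},$$
so that $\kappa^2\ge1/2$. Let $R_I$ be the rotation
$$R_I|o\rangle=c|o\rangle+s|\gamma_I\rangle,\qquad R_I|\gamma_I\rangle=-s|o\rangle+c|\gamma_I\rangle,$$
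acting trivially on the other levels. In cycle $n$, the filter couples to the environment through the unitary
$$u_n=\frac{1-iH_n/2}{1+iH_n/2},\qquad H_n=fX_n\sum_{I\ni n}\big(e^{i\omega n}|\beta_I\rangle\langle o|+\mathrm{h.c.}\big).$$
Define recursively
$$U_{\{n\}}=R_{\{n\}}^\dagger u_nR_{\{n\}},\qquad U_I=R_I^\dagger U_{I_1}U_{I_0}R_I,$$
where $I_0$ and $I_1$ are the earlier and later halves of $I$. Let $U(f,\omega)$ be the unitary of the full window. It uses the $X_n$ in time order, so Sec. S1 implements it.

The amplitudes $\beta_I=\langle\beta_I|U|o\rangle$ and $\gamma_I=\langle\gamma_I|U|o\rangle$ are operators on the environment. The filter output is $L(f,\omega)=i\beta_{\rm full}/\kappa f$, where "full" denotes the whole window.

**Lemma 1.** *Let $f,f'>0$.*

*(a) $\|L(f,\omega)-F(\omega)\|\le3K^3f^2$.*

*(b) There is a known operator $O$ on the filter alone such that*
$$L(f,\omega)-L(f',-\omega)^\dagger=\langle o|U(f',-\omega)^\dagger\,O\,U(f,\omega)|o\rangle . \tag{S2}$$
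*It satisfies $O|o\rangle=O^\dagger|o\rangle=0$ and $\|O\|\le4\sqrt{2\ell}/\min(f,f')$.*

*Proof.* The equation $\psi'=u_n\psi$ is equivalent to $\psi'-\psi=-iH_n(\psi+\psi')/2$. Let $\bar a_n$ be the mean of the $|o\rangle$ amplitudes just before and just after $u_n$. Then
$$\beta_I=-if\sum_{n\in I}e^{i\omega n}X_n\bar a_n,\qquad L(f,\omega)=\frac1\kappa\sum_ne^{i\omega n}X_n\bar a_n. \tag{S3}$$

(a) Since $\|\bar a_n\|\le1$, the amplitude of $|\beta_I\rangle$ never exceeds $f|I|$ in norm. Hence $u_n$ changes the $|o\rangle$ amplitude by at most $f^2\sum_{I\ni n}|I|\le2Kf^2$. The other gates are unitary on the span of the $o$ and $\gamma$ levels, and they alone would give $\bar a_n=\kappa$. Thus $\|\bar a_n-\kappa\|\le2K^2f^2$, and Eq. (S3) gives (a).

(b) Let $a_I$ be the $|o\rangle$ amplitude just before $R_I$, and $\tilde a_I$ the one just before $R_I^\dagger$. No other gate touches $|\gamma_I\rangle$, so
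$$\gamma_I=-s(\tilde a_I-ca_I).$$
The $|o\rangle$ amplitude just after $R_I^\dagger$ is $c\tilde a_I+s^2a_I=a_I-(c/s)\gamma_I$. It follows that
$$a_{I_0}=ca_I,\qquad a_{I_1}=ca_I-\frac cs\gamma_{I_0},\qquad \bar a_n=ca_{\{n\}}-\frac{\gamma_{\{n\}}}{2s}.$$
Iterating from $a_{\rm full}=1$ gives
$$\bar a_n=\kappa-\sum_{I}\sum_{J\ni n}w_{IJ}\gamma_I. \tag{S4}$$
The weights are as follows:

- $w_{IJ}=c^{2+\log_2|I|}/s$ if $I$ and $J$ are the earlier and later halves of one dyadic interval.
- $w_{II}=1/2s$ if $I$ is a single cycle.
- All other weights vanish.

Each row and column of $w$ has at most two nonzero entries, each at most $1/s$. Hence $\|w\|\le2\sqrt{2\ell}$. This dyadic splitting of a triangular sum is the classical Rademacher–Menshov device.

Mark the amplitudes of $U(f',-\omega)$ with primes, and consider
$$Z=\sum_ne^{i\omega n}\,\bar a_n'^\dagger X_n\bar a_n .$$
Insert Eq. (S4) for $\bar a_n'^\dagger$ and use Eq. (S3):
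$$Z=\kappa^2L(f,\omega)-\frac if\sum_{I,J}w_{IJ}\,\gamma_I'^\dagger\beta_J .$$
Alternatively, insert Eq. (S4) for $\bar a_n$ and use $\beta_J'^\dagger=if'\sum_{n\in J}e^{i\omega n}\bar a_n'^\dagger X_n$:
$$Z=\kappa^2L(f',-\omega)^\dagger+\frac i{f'}\sum_{I,J}w_{IJ}\,\beta_J'^\dagger\gamma_I .$$
Equating the two expressions gives Eq. (S2) with
$$O=\frac i{\kappa^2}\sum_{I,J}w_{IJ}\left(\frac{|\gamma_I\rangle\langle\beta_J|}{f}+\frac{|\beta_J\rangle\langle\gamma_I|}{f'}\right).$$
The two blocks of $O$ have orthogonal domains and orthogonal ranges, which gives the norm bound. ∎

Now couple $q$ filters to the same environment in the same window. Their gates within a cycle commute, because they involve the same $X_n$. Let $\mathcal U$ be the joint evolution with parameters $(f,\omega_i)$, and $\mathcal U'$ the one with $(f',-\omega_i)$. Let $O^{(i)}$ act as $O$ on filter $i$ and as $|o\rangle\langle o|$ on every other filter. Put
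$$\hat O_i=\langle o\cdots o|\,\mathcal U'^\dagger O^{(i)}\mathcal U\,|o\cdots o\rangle .$$

**Lemma 2.** *Let $Kf^2\ell\le1$ and $Kf'^2\ell\le1$. Averaging over independent random frequencies of all filters except $i$ gives*
$$\mathbb E\,\hat O_i=[\lambda(f)\lambda(f')]^{q-1}\,\langle o|U(f',-\omega_i)^\dagger\,O\,U(f,\omega_i)|o\rangle,$$
*where $\lambda(f)$ is a known real number with $\lambda(f)\ge1-Kf^2\ell/2$.*

*Proof.* Write
$$u_n=\frac{1-H_n^2/4}{1+H_n^2/4}-\frac{iH_n}{1+f^2\ell/4}.$$
Since $X_n^2=1$, the first term involves neither $\omega$ nor the environment. Like the rotations $R_I$, it preserves the span of the $\beta$ levels and its orthogonal complement. We call the second term a *jump*. A jump enters the $\beta$ levels with a factor $e^{i\omega n}$ or leaves them with a factor $e^{-i\omega n}$.

Expand $\mathcal U$ and $\mathcal U'$ into paths. A filter other than $i$ starts and ends in $|o\rangle$. Its jumps therefore alternate in direction, at times $n_1<n_2<\dots<n_{2r}$. In $\mathcal U$ they give the phase $e^{-i\omega p}$, where
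$$p=(n_2-n_1)+\dots+(n_{2r}-n_{2r-1}).$$
If the filter jumps at all, then $1\le p\le K-1$. (This one-sided dependence on frequency is familiar from the nonlinear Fourier transform [16].)

In $\mathcal U'^\dagger$, both the reversed frequency and the adjoint flip the sign of the phase. The same filter thus contributes $e^{-i\omega p'}$ with $0\le p'\le K-1$. These phases are scalars, so the ordering of environment operators is irrelevant. The average over $\omega$ removes every term with $p+p'>0$.

Only paths in which the other filters never jump remain. Each such filter contributes its no-jump amplitudes $\lambda(f)\lambda(f')$ and acts trivially on the environment. Here $\lambda=\lambda_{\rm full}$ is given by
$$\lambda_{\{n\}}=s^2+c^2\,\frac{1-f^2\ell/4}{1+f^2\ell/4},\qquad \lambda_I=s^2+c^2\lambda_{I_0}\lambda_{I_1}.$$
All these numbers lie in $[0,1]$. Hence $\lambda_I\ge\lambda_{I_0}\lambda_{I_1}$, and $\lambda\ge(1-f^2\ell/2)^K\ge1-Kf^2\ell/2$. ∎

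### S3. Details in the two-window protocol

**Levels.** Set $f_j=2^{-j}/\sqrt{K\ell}$. Define $\Lambda_{-1}=0$ and
$$\Lambda_j(\omega)=\begin{cases}L(f_j,\omega),&j\text{ even},\\ L(f_j,-\omega)^\dagger,&j\text{ odd}.\end{cases}$$
Since $F(-\omega)^\dagger=F(\omega)$, Lemma 1(a) gives
$$\|\Lambda_j-F\|\le3K^24^{-j}. \tag{S5}$$

For $j\ge1$, Lemma 1(b) expresses $\Lambda_j-\Lambda_{j-1}$ in the form (S2). Here $f$ and $f'$ are the couplings with even and odd index, respectively, among $j-1$ and $j$. The filter operator is $O_j=(-1)^jO$, with $\|O_j\|\le4\sqrt2\,2^j\ell\sqrt K$. At this level we use $q=4^{j-1}$ filters. The factor in Lemma 2 then obeys
$$\nu_j:=[\lambda(f_j)\lambda(f_{j-1})]^{q-1}\ge1-\frac q2\big(4^{-j}+4^{1-j}\big)=\frac38 .$$

For $j=0$ we use $q=1$, $f=f_0$, $\mathcal U'=1$, $\nu_0=1$ and $O_0=i|o\rangle\langle\beta_{\rm full}|/\kappa f_0$. Then $\|O_0\|\le\sqrt{2K\ell}$.

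**Early window.** Prepare a clock register, as in [8], but with an extra idle level $|\varnothing\rangle$:
$$\frac1{\sqrt2}\Big(|\varnothing\rangle+K^{-1/2}\sum_t|t\rangle\Big).$$
In cycle $t$, apply $Y_t$ controlled on $|t\rangle$. For independent random frequencies $\omega_1,\dots,\omega_q$ and independent uniform phases $\xi_i\in\{\pm1,\pm i\}$, define
$$|v\rangle=|\varnothing\rangle+q^{-1/2}\sum_t\sum_{i=1}^q\xi_ie^{i\omega_it}|t\rangle .$$
These vectors satisfy $\mathbb E|v\rangle\langle v|=1$, so they define a measurement of the register. Perform it and keep the outcome $(\omega_i,\xi_i)_{i\le q}$. Relative to the uniform distribution on outcomes, its Kraus operator is
$$Q=\frac1{\sqrt2}\Big(1+\frac1{\sqrt{qK}}\sum_i\bar\xi_iW(\omega_i)\Big). \tag{S6}$$

**Late window.** Prepare a control qubit in $|+\rangle$. Run $\mathcal U'$ on its $|0\rangle$ branch and $\mathcal U$ on its $|1\rangle$ branch, at the frequencies just obtained.

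For $j\ge1$, measure whether exactly one filter is outside $|o\rangle$, and if so, its index $i$. Otherwise output zero. This measurement commutes with every $O_j^{(i)}$, because $O_j|o\rangle=O_j^\dagger|o\rangle=0$. For $j=0$, skip it and take $i=1$.

Then perform a Hadamard test. Write $2|0\rangle\langle1|\otimes O_j^{(i)}=S_1+iS_2$ with $S_1,S_2$ Hermitian, each of norm $\|O_j\|$. Measure one of them at random, and let $y$ be the result multiplied by $2$ or $2i$, respectively. Thus $|y|\le2\|O_j\|$. If the environment enters the window in the state $\varrho$, the mean of $y$ times the indicator of index $i$ is $\mathrm{Tr}(\varrho\,\hat O_i)$.

**Estimator.** For all $|d|\le K/2$, the same run gives
$$z_j(d)=\frac{2\sqrt{K/q}}{\nu_j(K-|d|)}\;\xi_i\,e^{-i\omega_id}\,y .$$
The bounds above imply
$$|z_j(d)|\le\frac{64\,\|O_j\|}{3\sqrt{qK}}\le250\,\ell. \tag{S7}$$

To find its mean, let $\mathbb E_u$ denote the uniform average over $(\omega_i,\xi_i)_{i\le q}$, with the pulse angles fixed. Then
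$$\mathbb E\big[\xi_ie^{-i\omega_id}y\big]=\sum_{i=1}^q\mathbb E_u\big[\xi_ie^{-i\omega_id}\,\mathrm{Tr}(\rho\,Q^\dagger\hat O_iQ)\big].$$
Insert Eq. (S6). The operator $\hat O_i$ does not depend on the phases, so only the term containing $\xi_i\bar\xi_i$ survives their average. This term is $\mathrm{Tr}[\rho\,\hat O_iW(\omega_i)]/(2\sqrt{qK})$.

The other frequencies now appear only in $\hat O_i$, so Lemma 2 applies. It gives the exact identity
$$\mathbb E\,z_j(d)=\frac{\mathbb E_\omega\big[e^{-i\omega d}\,\mathrm{Tr}\,\rho\,(\Lambda_j-\Lambda_{j-1})W\big]}{K-|d|}. \tag{S8}$$

**Proof of Theorem 1.** Let $j_*$ be the least integer with $4^{j_*}\ge12K^2/\epsilon$. In each run, draw $j$ uniformly from $\{0,\dots,j_*\}$ and output $(j_*+1)z_j(d)$.

Equation (S8) telescopes in $j$. By Eqs. (3) and (S5), together with $\|W\|\le K$, the mean output differs from $G(m_0+d)$ by at most $6K^24^{-j_*}\le\epsilon/2$.

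By Eq. (S7) and Hoeffding's inequality [17],
$$O\big(\ell^2(j_*+1)^2\,\epsilon^{-2}\log(N/\delta)\big) \tag{S9}$$
runs reduce the statistical error at each lag of the block to $\epsilon/2$, except with probability $\delta/N$.

It remains to cover all lags. For a general coherence time $K$, let $\bar K$ be the largest power of two not exceeding it. For lags in $[2^a,2^{a+1}]$, use windows of length $K_a=\min(\bar K,2^a)$ and the offsets
$$m_0=2^a,\ 2^a+K_a,\ \dots,\ 2^{a+1}.$$
The two windows never overlap. There are at most $2^{a+1}/K_a$ offsets, and a run lasts at most $3\cdot2^a$ cycles. One run at every offset therefore costs
$$\sum_{a\le\log_2N}\frac{6\cdot4^a}{K_a}=O(N+N^2/K)$$
cycles. Multiplying by Eq. (S9) and taking a union bound over the lags proves Eq. (4). At most $12K^2/\epsilon$ filters are used, each of dimension $4K-1$. ∎

### S4. Details in the echo environment

**Construction.** Assume first that $K\le N/6$. Put $h=\lfloor N/6K\rfloor\ge N/12K$ and $\eta=65\epsilon\le1/2$.

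Divide time into independent *frames* of $4h$ *slots*, each slot lasting $2K$ cycles. Slots $1,\dots,h$ are *early*, slots $h+1,\dots,2h$ are idle, and slots $2h+1,\dots,4h$ are *late*. Each early or late slot has its own qubit. The noise operator is $\sigma^x$ of that qubit during the first $K$ cycles of the slot, and zero at all other times.

A fair coin assigns each such slot one of two types.

- In a *check* slot, the qubit starts in $|0\rangle$ and is measured in the $\sigma^z$ basis afterwards. The check fails if the result is $|1\rangle$.
- In a *data* slot $l$, the qubit starts in the $\sigma^x$ eigenstate with eigenvalue $z_l=\pm1$.

In environment $0$, all $z_l$ are independent and uniform. Environment $b$, for $b\in\{2h+1,\dots,3h\}$, differs in one respect. The bit of a late data slot $l$ is drawn with mean $\eta z_{l-b}$, provided that $l-b$ is an early data slot and that no check in the frame has failed so far.

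These rules define an environment of the form (1). Replace all coins and measurements by unitary gates on ancillas, with overall initial state $|\psi\rangle$. Arrange independent frames on a ring of $P\ge T+8hK$ cycles, so that no run meets a frame twice. Let $A^{(n)}$ be the noise operator of cycle $n$ in the Heisenberg picture of this circuit. Add a $P$-level clock and set
$$A=\sum_n|n\rangle\langle n|\otimes A^{(n)},\qquad e^{-iB\tau}=\sum_n|n+1\rangle\langle n|\otimes\mathbb I,\qquad \rho=\frac{\mathbb I}{P}\otimes|\psi\rangle\langle\psi| .$$
Then $\|A\|\le1$ and $[\rho,B]=0$, and $B$ can be chosen with $\|B\|\le\pi/\tau$. Every $A_m$ is diagonal in the clock, which therefore acts as a classical random starting offset.

**Correlation function.** Consider the lag $m=2Kb\le N$. Only pairs formed by an early slot $j$ and the late slot $j+b$ of the same frame can contribute. For observables with eigenvalues $\pm1$, the symmetrized correlator equals the mean product of two successive projective outcomes.

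When only these two slots are measured, no other check fails. In environment $b$, the mean product is $\eta$ if both are data slots and zero otherwise. Both are data slots with probability $1/4$, and the active parts of early slots fill $1/8$ of the time. Hence
$$\mathcal C_b(2Kb\tau)=\eta/32>2\epsilon,\qquad \mathcal C_0(2Kb\tau)=0 .$$

A successful protocol thus distinguishes environment $0$ from each environment $b$. Let $P_0$ and $P_b$ be the distributions of its record. Their total variation distance is at least $1/3$, so Pinsker's inequality gives the relative-entropy bound
$$D(P_0\|P_b)\ge2/9. \tag{S10}$$

**One slot.** A window meets the active part of at most one slot. We may assume that the apparatus is prepared in pure states and measured completely, since extra information can be ignored. All operations on a slot then form an instrument with Kraus operators $u+v\sigma^x$, where $u,v\in\mathbb C$ depend on the outcome. The instrument is determined by the offset and the earlier outcomes.

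For each outcome put
$$p=|u|^2+|v|^2,\qquad \mu=\frac{2\,\mathrm{Re}(\bar uv)}{p},\qquad \zeta=\frac{|v|^2}{2p}.$$
In a data slot with bit $z$, the outcome has probability $p(1+z\mu)$. Summing over outcomes therefore gives $\sum p=1$ and $\sum p\mu=0$. In a check slot, the outcome occurs with a passed check with probability $|u|^2$, and with a failed check with probability $|v|^2$.

In environment $0$, given the outcome, the slot is thus a data slot with probability $1/2$ and a failed check with probability $\zeta$. Moreover,
$$|\mu|\le1,\qquad \mu^2\le8\zeta. \tag{S11}$$
A slot that is not probed has $\mu=\zeta=0$.

**Chain rule.** Extend the record by the offsets, the slot types and the check results, in time order. This can only increase the relative entropy. The decisions of the protocol still use only its own outcomes.

For an early slot $j$ and a late slot $l$ of one frame, let $\chi_{jl}$ indicate that both are data slots and that no check of the frame failed before $l$. In environment $b$, the bit $z_j$ affects no later slot except $l=j+b$. Just before that slot, its conditional mean is therefore $\mu_j$.

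The conditional probability of the outcome in slot $l$ is then $p_l(1+\eta\chi_{jl}\mu_j\mu_l)$ under $P_b$ and $p_l$ under $P_0$. All other conditional probabilities agree. Using $-\ln(1+x)\le-x+x^2$ for $|x|\le1/2$, and $\sum p_l\mu_l=0$, the chain rule gives
$$\sum_bD(P_0\|P_b)\le\eta^2\,\mathbb E_0\sum_{\rm frames}\ \sum_{j\ \rm early}\ \sum_{l\ \rm late}\chi_{jl}\,\mu_j^2\mu_l^2. \tag{S12}$$

Now condition on the offsets and on all outcomes of the protocol. Under $P_0$, the types and check results of different slots are then independent. By Eq. (S11), the conditional mean of one term in Eq. (S12) is at most
$$16\,\zeta_j\zeta_l\prod_{i<l,\ i\ne j}(1-\zeta_i).$$
This is $16$ times the probability that $j$ and $l$ are the first two failed checks of the frame. These events are disjoint, so each frame contributes at most $16$.

A frame contributes nothing unless one run covers its entire idle stretch of $2hK$ cycles. At most $T/2hK$ frames do so. Summing Eq. (S10) over the $h$ values of $b$ therefore gives
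$$\frac{2h}9\le\frac{8\eta^2T}{hK},$$
and hence
$$T\ge\frac{h^2K}{36\,\eta^2}\ge\frac{N^2}{5184\,K\eta^2}.$$
Since $N^2/K\ge N$, this proves Eq. (5) for $K\le N/6$.

**Long coherence.** For $K>N/6$ it suffices to prove $T=\Omega(N/\epsilon^2)$. Use the same construction with $h=1$, slots of $2\lfloor N/6\rfloor$ cycles, and data slots only. The noise is now classical, and the echo has height $\eta/8>2\epsilon$.

Any protocol, however coherent, can be simulated by one that reads the bits of the slots it visits. A frame adds at most $-\frac12\ln(1-\eta^2)\le\eta^2$ to the relative entropy, and only if the run covers its idle slot. Equation (S10) then gives $T\ge4\lfloor N/6\rfloor/9\eta^2$.

**Continuous time.** Replace the clock by a particle on a circle of circumference $P\tau$, with $B=-i\partial_x$ and a constant wave function. Let $A$ act as $A^{(\lfloor x/\tau\rfloor)}$ at position $x$. The state is stationary, $x$ is again a classical random offset, and the correlations at integer lags are unchanged.

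Any control within a window of duration $K\tau$ acts on the environment through $\sigma^x$ of a single slot. The argument above therefore applies unchanged. This completes the proof of Theorem 2. ∎
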